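# Global weak solutions for slightly compressible visco-elasto-plasticity without regularization

Claude

*Autonomous unpublished manuscript*

**Abstract.** For Eiter's Eulerian model of visco-elasto-plasticity, weak solutions were known only after adding stress diffusion. We prove that the unregularized three-dimensional system has global weak solutions for all finite-energy data, for a class of stored energies that stiffen under extreme compression. For the purely quadratic energy with a yield stress, we obtain weak solutions in a free-slip box, both for planar data and for large three-dimensional data at low Reynolds number. We also remove the restriction to quadratic energies from the existence theorem with stress diffusion.

## 1. Setting and results

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain, $\Gamma_D\subset\partial\Omega$ measurable, and $Q=(0,T)\times\Omega$. We write $L^pX$ for $L^p(0,T;X)$. The velocity $v$ and the symmetric elastic strain $E$ solve
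$$
\begin{aligned}
\rho(\partial_tv+N(v))&=\operatorname{div}\big(\mathbb L\varepsilon(v)+\sigma(E)\big)+f,\\
\partial_tE+v\cdot\nabla E+[E,W(v)]+\partial\mathcal P(\operatorname{dev}\Sigma)&\ni\varepsilon(v)+\gamma\Delta\Sigma .
\end{aligned}\tag{1}
$$
Here $\rho>0$ is constant, $\varepsilon(v)$ and $W(v)$ are the symmetric and skew parts of $\nabla v$, $[E,W]=EW-WE$, and
$$N(v)=v\cdot\nabla v+\tfrac12(\operatorname{div}v)v,\qquad \Sigma=D\varphi(E),\qquad \sigma(E)=\Sigma+\varphi(E)I .$$
We impose no slip on $\Gamma_D$, perfect slip elsewhere, and $\partial_n\Sigma=0$ if $\gamma>0$. The model of interest is $\gamma=0$.

Put $U=(v,E)$ and $\mathcal E(U)=\int_\Omega\frac\rho2|v|^2+\varphi(E)$. As in [1], we assume throughout:

- $f\in L^1L^2$, and the initial data satisfy $\mathcal E(U_0)<\infty$;
- $\mathbb L$ is a linear map on symmetric matrices with $\mathbb LA:A\ge\mu_*|A|^2$, $\mu_*>0$;
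- $\mathcal P:L^1(\Omega;\mathbb R^{3\times3}_{\rm sym,0})\to[0,\infty]$ is convex and lower semicontinuous, with $\mathcal P(0)=0$.

### Solution concepts

We use the definitions of [1]. Test functions are pairs $\Phi=(\psi,\Psi)\in C^1(\overline Q)$ with $\Psi$ symmetric, $\psi=0$ on $\Gamma_D$ and $\psi\cdot n=0$ on $\partial\Omega$. Set $(U,\Phi)=\int_\Omega\rho v\cdot\psi+E:\Psi$ and
$$
\begin{aligned}
\mathcal N_\gamma(U|\Phi)={}&\int_\Omega-\rho N(v)\cdot\psi-(\mathbb L\varepsilon(v)+\sigma(E)):\nabla\psi+E:(v\cdot\nabla\Psi)\\
&+\int_\Omega\big(E\operatorname{div}v-[E,W(v)]+\varepsilon(v)\big):\Psi-\gamma\nabla\Sigma\cdot\nabla\Psi,\\
\mathcal G_\gamma(U|\Phi)={}&(U,\partial_t\Phi)+\mathcal N_\gamma(U|\Phi)+\mathcal P(\operatorname{dev}\Sigma)-\mathcal P(\operatorname{dev}\Psi)\\
&+\int_\Omega\mathbb L\varepsilon(v):\varepsilon(v)+\gamma|\nabla\Sigma|^2-f\cdot(v-\psi).
\end{aligned}
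$$
A **weak solution** has $v\in L^\infty L^2\cap L^2H^1$ with the same boundary conditions as $\psi$, has $\varphi(E)\in L^\infty L^1$, has $E,\Sigma\in L^2H^1$ if $\gamma>0$, and satisfies
$$\big[\mathcal E(U)-(U,\Phi)\big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\mathcal G_\gamma(U|\Phi)\le0.\tag{2}$$
An **energy-variational solution** ($\gamma=0$) has an additional unknown $\mathsf E\in BV$ with $\mathsf E\ge\mathcal E(U)$. For some weight $\mathcal K\ge0$, it only satisfies
$$\big[\mathsf E-(U,\Phi)\big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\mathcal G_0(U|\Phi)\le\int_{t_1}^{t_2}\mathcal K(\Phi)\big(\mathsf E-\mathcal E(U)\big).\tag{3}$$
Such relations are required for all $\Phi$ and almost all $t_1<t_2$, including $t_1=0$ with the values $U_0$ and $\mathcal E(U_0)$. They are equivalent to their versions integrated against time weights $0\le\phi\in C_c^1([0,T))$; see [1, Lemma 2.1].

### Previous results

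Eiter [1] considers strongly convex $\varphi\ge0$ with bounded third derivative, such that $D\varphi(E)$ commutes with $E$. He proves two existence theorems.

- For $\gamma>0$, weak solutions exist if $\varphi$ is quadratic and $\mathcal P$ is finite on a $C^1$-neighbourhood of $0$ (Theorem 3.3).
- For $\gamma=0$, energy-variational solutions exist if $\mathcal P\circ\operatorname{dev}D\varphi$ is convex and lower semicontinuous (Theorem 3.5). He writes that the existence of weak solutions "cannot be expected".

The incompressible and two-phase theories [2,3,4] also need either stress diffusion or a relaxed solution concept. A recent vanishing-diffusion result for a related model [5] retains a defect in the Jaumann term.

Without diffusion, weak solutions are known for incompressible corotational Oldroyd fluids [6] and for Giesekus-type fluids (see [7]). They are also known for compressible Oldroyd models with a simplified stress or a power-law viscosity [8]. None of these results covers (1), and I know of no earlier existence theorem for weak solutions of (1) with $\gamma=0$.

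### New results

For $\gamma=0$ we use the following structure.

**(S)** $\mathcal P(A)=\int_\Omega P(A)$, where $P$ is convex and lower semicontinuous with values in $[0,\infty]$ and $P(0)=0$. Moreover
$$\varphi(E)=\tfrac G2|\operatorname{dev}E|^2+h(\operatorname{tr}E),\qquad G>0,\quad 0\le h\in C^3(\mathbb R),\quad h''\ge\kappa>0,$$
and $h(e)-a\exp(-\beta e)$ has bounded third derivative for some $a\ge0$ and $\beta\ge2$.

The case $a=0$ consists of all energies of this split form allowed in [1]. The case $a>0$ is also natural: $\exp(-\operatorname{tr}E)$ solves the continuity equation, so the extra term is the usual barotropic energy.

Every $h$ with $a=0$ agrees on any prescribed half-line $[-R,\infty)$ with one having $a>0$. It suffices to add $\exp(2x)-\sum_{j=0}^3(2x)^j/j!$ with $x=(-e-R)^+$.

**Theorem 1.** *Assume (S) with $a>0$, and let $\gamma=0$.*

1. *If $P(A)/|A|^2\to\infty$ as $|A|\to\infty$, then (1) has a weak solution. This includes every potential with a finite yield stress.*
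2. *For arbitrary $P$, there is an energy-variational solution with $\mathcal K\equiv0$. In particular, (2) holds with $t_1=0$.*

The next theorem treats the geodynamic example of [1] without changing its energy.

**Theorem 2.** *Let $\Omega$ be a rectangular box, $\Gamma_D=\emptyset$, $\gamma=0$, and*
$$\varphi(E)=\tfrac K2|\operatorname{sph}E|^2+\tfrac G2|\operatorname{dev}E|^2,\qquad \mathbb LA=2\mu_1\operatorname{dev}A+\mu_2(\operatorname{tr}A)I,$$
*with positive constants. Let $P$ be as in (S), depend only on $|A|$, and be infinite for $|A|>\sigma_y$. Then (1) has a weak solution in each of the following cases.*

1. *The data are planar: they are independent of $x_3$, and $v_{0,3}=f_3=E_{0,13}=E_{0,23}=0$.*
2. *The data satisfy $v_0\in W^{1,6}$, $v_0\cdot n=0$, $E_0\in L^\infty$ and $f\in L^6(Q)$, with no restriction on size, and $\rho\le\rho_0$. Here $\rho_0>0$ depends on $T$ and the other data.*

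Both results rest on the following description of the defect.

**Theorem 3.** *Assume (S). There are an energy-variational solution and a function $\eta\ge0$ such that the right side of (3) can be replaced by*
$$C\int_{t_1}^{t_2}\!\!\int_\Omega\big(|\operatorname{div}\psi|+|\Psi|^2\big)\eta .\tag{4}$$
*We have $\int_\Omega\eta\le\mathsf E-\mathcal E(U)$, with equality if $a=0$. For a.e. $t$,*
$$|\{\eta(t)>0\}|\le\tfrac14\Big(\int_0^t\|(\operatorname{div}v)^+\|_2\Big)^2.\tag{5}$$
*If $\sup_{p\ge4}p^{-1}\|(\operatorname{div}v)^+\|_p\in L^1(0,T)$, then $\eta=0$.*

Finally, we remove both additional hypotheses of [1, Theorem 3.3].

**Theorem 4.** *Let $\gamma>0$. Let $0\le\varphi\in C^2$ be strongly convex, with $[D\varphi(E),E]=0$ and $|D\varphi|\le C(1+\varphi)$. Then (1) has a weak solution for every $\mathcal P$.*

Theorem 4 covers every energy considered in [1]. Theorems 1–3 need the structure (S). For $a=0$, arbitrary $\rho$ and general three-dimensional data, I do not prove that $\eta=0$.

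**Method.** We show that the set where the approximate strains oscillate is carried by the flow, and then that it cannot expand out of a null set. Propagation of compactness is the idea of Lions and Masmoudi [6]. Lemmas 6 and 7 adapt the pressure and oscillation estimates of Lions and Feireisl [9]. Our use of Young measures parallels the use of biting limits for Giesekus fluids.

Two difficulties are specific to (1). The pressure is a priori only integrable and need not control the energy. The plastic strain rate has no useful bound. The truncations in Section 5 handle both.

In Sections 2–6 we set $\rho=1$. This is achieved by replacing $(\mathbb L,f,\varphi,\gamma,\mathcal P)$ with $(\mathbb L/\rho,f/\rho,\varphi/\rho,\rho\gamma,\mathcal P(\rho\,\cdot)/\rho)$.

## 2. Proof of Theorem 4

Let $\mathcal P_\lambda$ be the Moreau envelope of $\mathcal P$ in $L^2$. It is convex with Lipschitz derivative, and $0\le\mathcal P_\lambda\uparrow\mathcal P$ as $\lambda\downarrow0$. For fixed $\lambda$ we construct $U$ such that, with $\Xi=D\mathcal P_\lambda(\operatorname{dev}\Sigma)$,
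$$\big[(U,\Phi)\big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\Big((U,\partial_t\Phi)+\mathcal N_\gamma(U|\Phi)+\int_\Omega f\cdot\psi-\Xi:\Psi\Big),\tag{6}$$
$$\big[\mathcal E(U)\big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int_\Omega\mathbb L\varepsilon(v):\varepsilon(v)+\gamma|\nabla\Sigma|^2+\Xi:\Sigma-f\cdot v\le0.\tag{7}$$

**Galerkin scheme.** In the spirit of Alt and Luckhaus [10], we discretize $\Sigma$ rather than $E$. Take increasing finite-dimensional spaces $\mathcal Y_i\times\mathcal Z_i$ whose union is $C^1$-dense in the time-independent test functions. Seek $(v_i,\Sigma_i)$ in these spaces so that $U_i=(v_i,E_i)$, with $E_i=D\varphi^*(\Sigma_i)$, satisfies (6) on them. The mass matrix is continuous and positive definite, so a local solution exists.

Let $v_i(0)$ be the $L^2$ projection of $v_0$. Let $\Sigma_i(0)$ minimize the coercive functional $\int\varphi^*(\Sigma)-\Sigma:E_0$ over $\mathcal Z_i$. Then $E_i(0)-E_0\perp\mathcal Z_i$, and convexity gives $\mathcal E(U_i(0))\le\mathcal E(U_0)$.

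Testing with $(v_i,\Sigma_i)$ gives equality in (7), because
$$\int N(v)\cdot v=0,\qquad [E,W]:\Sigma=0,\qquad -\int(v\cdot\nabla E):\Sigma=\int\varphi(E)\operatorname{div}v.$$
Moreover $\int\Xi:\Sigma\ge\mathcal P_\lambda(\operatorname{dev}\Sigma)\ge0$. Now use Korn's inequality, the Lipschitz continuity of $D\varphi^*$, and the bounds $|\Sigma|\le C(1+\varphi)$ and $\varphi(E)\le\varphi(0)+\Sigma:E$. Uniformly in $i$ and $\lambda$, we obtain bounds for
$$v_i,E_i\in L^\infty L^2\cap L^2H^1,\qquad \Sigma_i\in L^\infty L^1\cap L^2H^1\subset L^{8/3}(Q),$$
$$\varphi(E_i)\in L^\infty L^1\cap L^1L^3\subset L^{4/3}L^2.$$
Thus the solutions are global, and $\mathcal N_\gamma(U_i|\cdot)$ is bounded in $L^{4/3}(H^1)^*$.

**Compactness.** On $(t,t+\tau)$, subtract (6) from (7), using the fixed test function $(v_i(t),\Sigma_i(t))$. By strong convexity, the endpoint terms dominate $c\|U_i(t+\tau)-U_i(t)\|_2^2$. By convexity, the plastic term contributes at most $\tau\mathcal P_\lambda(\operatorname{dev}\Sigma_i(t))$ to the right side. Integration in $t$ gives
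$$\int_0^{T-\tau}\|U_i(t+\tau)-U_i(t)\|_2^2\,dt\le C\tau^{1/4},$$
uniformly in $i$ and $\lambda$.

By Simon's criterion [11], a subsequence converges in $L^2(Q)$ and almost everywhere. Vitali's theorem gives $\Sigma_i\to D\varphi(E)$ in $L^2(Q)$ and $\varphi(E_i)\to\varphi(E)$ in $L^1(Q)$. Hence (7) holds by lower semicontinuity, and (6) holds by passage to the limit and density.

**The limit $\lambda\to0$.** Subtracting (6) from (7) gives (2) with $\mathcal P_\lambda$ in place of $\mathcal P$. The estimates above persist, so the same compactness holds as $\lambda\to0$. We use $\mathcal P_\lambda(\operatorname{dev}\Psi)\le\mathcal P(\operatorname{dev}\Psi)$. For the other plastic term, use $\mathcal P_\lambda\ge\mathcal P_{\lambda_0}$ for $\lambda\le\lambda_0$, and then let $\lambda_0\downarrow0$. This proves (2). ∎

## 3. Estimates for vanishing diffusion

From now on assume (S). Write
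$$e=\operatorname{tr}E,\quad S=\operatorname{dev}E,\quad s=\tfrac G2|S|^2,\quad g=h+h',\quad q=s+g(e),\quad J=1+\varphi.$$
Then $\Sigma=GS+h'(e)I$ and $\sigma=GS+qI$.

On a half-line where $h'''$ is bounded, $h''\le C(1+|e|)\le C(1+h)^{1/2}$. Integrating $h'h''$ from the minimum point of $h$ gives $h'^2\le C(1+h)^{3/2}$ there. If $a>0$, then $h^{(j)}\sim a(-\beta)^j\exp(-\beta e)$ as $e\to-\infty$, for $0\le j\le3$. Consequently,
$$|h'|+h''\le C(1+h),\qquad (|h'|+h'')^2\le Ch''(1+h)^{3/2},\qquad |h'''|\le Ch''.\tag{8}$$

Fix $e_0$ so that $(-e_0,e_0)$ contains the minimum point of $h$. If $a>0$, require also that $g<0<g'$ on $(-\infty,-e_0]$. The *stiff region* is $\{e<-e_0\}$ if $a>0$, and is empty if $a=0$. Outside it $g\ge h/2-C$, so
$$J\le C(1+|q|)\quad\text{outside the stiff region.}\tag{9}$$

**Initial data.** We may assume $GS_0\in\overline{\operatorname{dom}P}$ a.e. Indeed, (2) and (3) with $t_1=0$ are trivial unless $\operatorname{dev}\Psi(0)$ takes values in this set. For such $\Psi$, projecting $GS_0$ onto the set does not increase $\mathcal E(U_0)-(U_0,\Phi(0))$. A solution for the projected data is therefore a solution for the original data.

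**Approximating sequences.** By this we mean solutions $U_n$ of (6)–(7), with the regularity obtained in Section 2, such that:

- $0<\gamma_n\to0$;
- $\Xi_n=DP_n(GS_n)\in L^2(Q)$, where $P_n$ is convex and $C^1$, and $0\le P_n\uparrow P$;
- $U_n(0)\to U_0$ in $L^2$ and $\mathcal E(U_n(0))\to\mathcal E(U_0)$.

Section 2 with $\gamma=\lambda=1/n$ gives one, which we call the *standard sequence*.

For any approximating sequence, (7) bounds $v_n$ in $L^\infty L^2\cap L^2H^1$ and $\varphi(E_n)$ in $L^\infty L^1$. It also bounds
$$d_n:=\gamma_n|\nabla\Sigma_n|^2+\Xi_n:GS_n$$
in $L^1(Q)$. Note that $\Xi_n:GS_n\ge P_n(GS_n)\ge0$.

Call a $C^2$ function $b(e,S)$ *admissible* if
$$|b|^2\le CJ,\qquad|\partial_Sb|+|\partial_S^2b|+|\partial_e\partial_Sb|\le C,\qquad|\partial_eb|^2+|\partial_e^2b|\le Ch''.$$

**Lemma 5.** *For admissible $b$, omitting the index $n$,*
$$
\begin{aligned}
\partial_tb+\operatorname{div}(bv-\gamma Db:\nabla\Sigma)={}&b\operatorname{div}v+Db:\big(\varepsilon(v)-[E,W(v)]-\Xi\big)\\
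&-\gamma\textstyle\sum_jD^2b[\partial_jE,\partial_j\Sigma].
\end{aligned}\tag{10}
$$
*This holds against test functions in $C_c^1([0,T)\times\overline\Omega)$, with initial value $b(E_n(0))$ and no boundary term. The last term is bounded by $Cd_n$, and $\gamma_nDb:\nabla\Sigma_n\to0$ in $L^1(Q)$.*

*If $b$ is a function of $(e,s)$ with $\partial_sb$ bounded, the right side of (10) is bounded in $L^1(Q)$ uniformly in $n$.*

*Proof.* We have $E\in L^2H^1$ and $\partial_tE\in L^2(H^1)^*+L^1(Q)$. The usual mollification in time gives $E\in C([0,T];L^1)$, and gives (10) when $Db$ and $D^2b$ are bounded.

For general $b$, apply this to $b(\tau_l(e),S)$. Here $\tau_l$ is a smooth truncation, equal to the identity on $[-l,l]$ and locally constant outside $[-l-1,l+1]$, with uniformly bounded first and second derivatives. Since $|h'''|\le Ch''$, these functions are admissible uniformly in $l$. Since
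$$|\nabla\Sigma|^2=G^2|\nabla S|^2+3h''(e)^2|\nabla e|^2\quad\text{and}\quad|Db|^2\le CJ,$$
dominated convergence gives (10) and the stated bounds.

If $b=b(e,s)$, then $Db:[E,W]=0$ and $Db:\Xi=\partial_sb\;GS:\Xi$. This gives the last assertion. ∎

We use the Bogovskiĭ operator $\mathcal B$ of a bounded Lipschitz domain. It satisfies $\operatorname{div}\mathcal Bu=u-u_\Omega$, where $u_\Omega$ is the mean. For $1<p<\infty$ it is bounded from $L^p$ to $W^{1,p}_0$ and from $(W^{1,p'})^*$ to $L^p$ [12].

Thus $\Lambda=-\mathcal B^*$ maps $W^{-1,p}\to L^p$ and $L^p\to W^{1,p}$, and $\Lambda\nabla u=u-u_\Omega$. The function $\pi_n=\Lambda v_n$ is bounded in $L^2W^{1,6}\subset L^2L^\infty$. The momentum equation gives
$$\partial_t\pi_n=q_n+y_n,\qquad y_n=\Lambda\operatorname{div}\big(\mathbb L\varepsilon(v_n)+GS_n\big)-\Lambda N(v_n)-(q_n)_\Omega+\Lambda f.\tag{11}$$
Since $N(v_n)$ is bounded in $L^{4/3}L^{6/5}\cap L^{5/4}(Q)$, the sequence $y_n$ is bounded in $L^1L^2$.

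**Lemma 6.** *The sequence $q_n$ is bounded in $L^{9/8}(Q)$.*

*Proof.* Let $b=qJ^{-3/4}$ and $\ell=|h'|+h''$. By (8),
$$|\partial_eb|\le C\ell J^{-3/4},\qquad|\partial_e^2b|\le C\big(h''+\ell^2J^{-7/4}\big),$$
$$|\partial_sb|+|\partial_e\partial_sb|+J|\partial_s^2b|\le CJ^{-3/4}.$$
So $b$ is admissible, and $|b|+|Db|\le CJ^{1/4}$ is bounded in $L^\infty L^4$. In (10), the flux is therefore bounded in $L^2L^{4/3}$ and the right side in $L^1(Q)$.

For fixed $n$ we have $q_n\in L^{4/3}L^2$. Hence the bounded function $\arctan\pi_n$ belongs to $W^{1,1}(0,T;L^2)\cap L^2W^{1,6}$. By density we may test (10) with it, multiplied by time cutoffs that increase to $1$ and have variation $2$. Using (11),
$$\int_Q\frac{q_n^2J_n^{-3/4}}{1+\pi_n^2}\le C+\int_Q|b(E_n)||y_n|\le C.$$
Hölder's inequality gives $\|q_n\|_{8/7}^2\le\|J_n\|_1^{3/4}\int_\Omega q_n^2J_n^{-3/4}$. Therefore
$$\Big(\int_0^T\|q_n\|_{8/7}\Big)^2\le\int_0^T\frac{\|q_n\|_{8/7}^2}{1+\|\pi_n\|_\infty^2}\;\int_0^T\big(1+\|\pi_n\|_\infty^2\big)\le C.$$
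Interpolation with the bound in $L^\infty L^1$ finishes the proof. ∎

By (9), and by the exponential growth of $h$ in the stiff region, it follows that $e_n$ is bounded in $L^{9/4}(Q)$.

## 4. The Young measure

By the Aubin–Lions lemma, along a subsequence $v_n\to v$ in $L^2(Q)$. Then $N(v_n)\rightharpoonup N(v)$ in $L^{5/4}(Q)$. We may assume that $(E_n,\nabla v_n)$ generates a Young measure in the variables $(E,L)$. Write $\langle F\rangle$ for its expectation and $\tilde F=F-\langle F\rangle$.

Recall that $F(E_n,\nabla v_n)\rightharpoonup\langle F\rangle$ when this sequence is equi-integrable. When $F\ge0$, the lower limit of the integrals is at least $\int\langle F\rangle$.

Define
$$\bar E=\langle E\rangle,\qquad U=(v,\bar E),\qquad\eta=\langle\varphi\rangle-\varphi(\bar E),\qquad m^2=\langle|\tilde L|^2\rangle,$$
$$\mathrm{Cov}=\big\langle\tilde E\operatorname{tr}\tilde L-[\tilde E,\operatorname{skw}\tilde L]\big\rangle .$$
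Strong convexity gives $\langle|\tilde E|^2\rangle\le C\eta$. By (8), the functions $Ch\pm h'$ are convex. Hence
$$|\mathrm{Cov}|\le C\sqrt\eta\,m,\qquad|\langle h'\rangle-h'(\operatorname{tr}\bar E)|\le C\eta.\tag{12}$$

**Lemma 7.** $\langle|\tilde\sigma|^2\rangle\in L^1(Q)$.

*Proof.* It suffices to treat $q$. Put $p_n=\Lambda(v_n-v)$, so that $p_n\to0$ in $L^2H^1$. By (11),
$$\partial_tp_n=q_n-\langle q\rangle+y_n'+y_n'',$$
with $y_n'$ bounded in $L^2(Q)$ and $y_n''$ bounded in $L^{5/4}W^{1,5/4}$. In particular, $\partial_tp_n\rightharpoonup0$ in $L^{9/8}(Q)$.

Let $b(e,s)$ be smooth with compact support, and put $b_n=b(E_n)$. Test (10) with $\delta\arctan(p_n/\delta)$, again using time cutoffs. This gives
$$\Big|\int_Q\frac{b_n\,\partial_tp_n}{1+p_n^2/\delta^2}\Big|\le C_b\big(\delta+\|\nabla p_n\|_{L^2(Q)}\big).$$
The denominator tends to $1$ in measure. Letting $n\to\infty$ and then $\delta\to0$, we find $\int_Qb_n\partial_tp_n\to0$. Hence also $\int_Q(b_n-\langle b\rangle)\partial_tp_n\to0$.

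By (10), $\partial_tb_n$ is bounded in $L^1(W^{1,4})^*$. So $b_n\to\langle b\rangle$ in $L^5(W^{1,5/4})^*$ by [11], and the term with $y_n''$ vanishes in the limit. We obtain
$$\int_Q\langle\tilde b\,\tilde q\rangle\le C\Big(\int_Q\langle\tilde b^2\rangle\Big)^{1/2},$$
with $C$ independent of $b$.

By bounded pointwise approximation, this extends to $b=\max(-M,\min(q,M))$. This $b$ is a nondecreasing $1$-Lipschitz function of $q$, so $\langle\tilde b\tilde q\rangle\ge\langle\tilde b^2\rangle$. Thus $\int_Q\langle\tilde b^2\rangle\le C^2$. Let $M\to\infty$ and apply Fatou's lemma. ∎

**Lemma 8.** $\langle\tilde\sigma:\tilde L\rangle\le-\frac{\mu_*}2m^2$ *almost everywhere.*

*Proof.* Embed $\Omega$ in a large torus and consider
$$\partial_tu-\operatorname{div}\mathbb L\varepsilon(u)=\operatorname{div}F+r,\qquad u(0)=0.$$
This system is strongly parabolic with constant coefficients, so it has maximal $L^p$ regularity for $1<p<\infty$ [13]. Thus $\nabla u=\mathcal TF+\mathcal T'r$, where $\mathcal T$ is bounded and $\mathcal T'$ is compact on space-time $L^p$. For $F\in L^2$, the energy identity and Korn's identity give
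$$\iint\tfrac{\mu_*}2|\mathcal TF|^2+F:\mathcal TF\le0.\tag{13}$$

Put $\sigma_n'=\sigma(E_n)-\langle\sigma\rangle$ and $L_n'=\nabla(v_n-v)$. For $\zeta\in C_c^\infty(Q)$, the function $\zeta(v_n-v)$ solves the system with $F=\zeta\sigma_n'$ and a remainder $r_n\rightharpoonup0$ in $L^{9/8}$. Hence
$$\zeta L_n'-\mathcal T(\zeta\sigma_n')\to0\quad\text{in }L^{10/9}.\tag{14}$$
Both $L_n'$ and $\sigma_n'$ are bounded in $L^{9/8}$. By Hölder's inequality and approximation, (14) therefore holds for $\zeta=1_O$, for any measurable $O\subset Q$.

We now truncate slowly, as in [14]. Let $F_n$ be the radial truncation of $1_O\sigma_n'$ at height $M_n$. By Lemma 7 and a diagonal argument, we can choose $M_n\to\infty$ so that $\iint|F_n|^2\to\int_O\langle|\tilde\sigma|^2\rangle$. Then $F_n-1_O\sigma_n'\to0$ in $L^{10/9}$, and $|F_n|^2$ is equi-integrable.

The sequence $\mathcal TF_n$ is bounded in $L^2$, so $F_n:\mathcal TF_n$ is equi-integrable. By (14), $\mathcal TF_n-1_OL_n'\to0$ in measure. Passing to the limit in (13) gives
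$$\int_O\tfrac{\mu_*}2m^2+\langle\tilde\sigma:\tilde L\rangle\le0.$$
Since $O$ is arbitrary, the lemma follows. ∎

**Lemma 9.** $\operatorname{ess\,lim}_{t\downarrow0}\int_\Omega\eta(t)=0$.

*Proof.* Write $\varphi(E|B)=\varphi(E)-\varphi(B)-D\varphi(B):(E-B)$. Take $\psi\in C_c^\infty(\Omega)$ and $B\in C^1(\overline\Omega)$ with $\mathcal P(G\operatorname{dev}B)<\infty$. Subtract (6) from (7) on $(0,t)$, with $\Phi=(\psi,D\varphi(B))$.

The sequence $\mathcal N_{\gamma_n}(U_n|\Phi)$ is bounded in $L^2(0,T)$, and the plastic term contributes at most $t\mathcal P(G\operatorname{dev}B)$. Since $\eta\le\langle\varphi(E|B)\rangle$, we get
$$\operatorname*{ess\,lim\,sup}_{t\downarrow0}\int_\Omega\eta(t)\le\int_\Omega\tfrac12|v_0-\psi|^2+\varphi(E_0|B).$$

The right side can be made arbitrarily small. For $\operatorname{tr}B$, truncate $\operatorname{tr}E_0$ and mollify. For $G\operatorname{dev}B$, start from $(I+\lambda\partial P)^{-1}(GS_0)$, which has finite $\mathcal P$ and tends to $GS_0$ in $L^2$. Extend it by zero and mollify. By Jensen's inequality, $\mathcal P$ stays finite. ∎

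## 5. Transport of the defect

Put $\mathcal Mu=\partial_tu+\operatorname{div}(uv)-u\operatorname{div}v$. We use two facts about this operator.

**Commutators.** For $u\in L^2(Q)$, the DiPerna–Lions lemma [15] gives
$$\mathcal M(u^\iota)-(\mathcal Mu)^\iota\to0\quad\text{in }L^1_{\rm loc}(Q)\tag{15}$$
for spatial mollifications $u^\iota$. For finitely many functions $u$, (15) persists if we also mollify in time on a sufficiently smaller scale. We use such nonnegative space-time mollifiers.

**Integration.** Suppose $u\in L^\infty(Q)$, $\mathcal Mu\le\mathsf g$ for a finite measure $\mathsf g$, and $\|u(t)\|_1\to0$ essentially as $t\downarrow0$. Then for a.e. $t$,
$$\int_\Omega u(t)\le\int_0^t\!\!\int_\Omega u\operatorname{div}v+\mathsf g\big((0,t)\times\Omega\big).\tag{16}$$
To see this, it suffices to find compactly supported Lipschitz cutoffs $\zeta_l\to1$, with $0\le\zeta_l\le1$ and $\int_Q|v\cdot\nabla\zeta_l|\to0$.

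In a chart where $\Omega=\{x_3>\mathsf a(x')\}$, take a cutoff depending only on $l(x_3-\mathsf a(x'))$. The function $v\cdot(-\nabla\mathsf a,1)$ has zero trace. So the integral is bounded by $C\int|\partial_3v|$ over a strip of width $O(1/l)$, which tends to zero. A partition of unity finishes the construction.

**Proposition 10.** *The function $w=1_{\{\eta>0\}}$ satisfies $\mathcal Mw\le0$, and (5) holds.*

*Proof.* **Step 1: matched truncations.** Let $\theta$ be smooth and odd, concave on $[0,\infty)$, equal to the identity on $[0,1]$ and constant on $[2,\infty)$. For large $k\in2^{\mathbb N}$, put $\theta_k(x)=k\theta(x/k)$.

Let $h_k=h$ on $[-e_0,e_0]$, and continue it as a $C^2$ function by
$$h_k+h_k'=\theta_k(g)\ \text{ in the stiff region},\qquad h_k''=\theta_k'(e)h''\ \text{ elsewhere}.$$
In the stiff region, $(\exp(e)h_k')'=\exp(e)\theta_k'(g)g'$ lies between $0$ and $(\exp(e)h')'$. Integrating to the left from $-e_0$ gives $h'\le h_k'<0$. Consequently $h_k''=\theta_k'(g)g'-h_k'\in[0,h'']$ there. Thus on all of $\mathbb R$,
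$$0\le h_k\le h,\qquad|h_k'|\le|h'|,\qquad0\le h_k''\le h''.$$
Moreover, $h_k=h$ on intervals that exhaust $\mathbb R$. For large $|e|$, the function $h_k$ is affine in $\exp(-e)$ in the stiff region and affine in $e$ elsewhere.

Define
$$b_k=\theta_k(s)+h_k(e),\qquad z_k=\theta_k'(s)S+\tfrac e3I,\qquad\sigma_k=Db_k+b_kI,$$
$$R_k(E,L)=z_k\operatorname{tr}L+Dz_k\big[\operatorname{sym}L-[E,\operatorname{skw}L]\big].$$
Since $\beta\ge2$, both $b_k$ and the components of $z_k$ are admissible. Uniformly in $k$,
$$|\sigma_k|\le C(1+|\sigma|),\qquad|R_k|\le C(1+|E|)|L|.\tag{17}$$
The second bound holds because $Dz_k$ is uniformly bounded. Outside the stiff region, the first follows from (9). Inside, it follows from the matching of the two truncations:
$$|\theta_k(s)+\theta_k(g)|=|\theta_k(s)-\theta_k(-g)|\le|q|.$$

For fixed $k$, we also have $|\sigma_k:L|+|R_k|\le C_k(1+|e|)|L|$. These quantities are equi-integrable along the sequence, because $e_n$ is bounded in $L^{9/4}(Q)$.

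**Step 2: limit inequalities.** Along a subsequence, $d_n\to\omega$ and $1_{\{k\le s_n<2k\}}d_n\to\omega_k$ weakly-\* as measures on $\overline Q$. The dyadic shells are disjoint, so $\sum_k\omega_k\le\omega$. In particular, $\omega_k(\overline Q)\to0$. Put
$$u_k=\langle b_k\rangle,\quad Z_k=\langle z_k\rangle,\quad\alpha_k=\langle\sigma_k:L\rangle-u_k\operatorname{div}v,\quad V_k=\langle R_k\rangle-Z_k\operatorname{div}v.$$
Then $u_k,Z_k\in L^\infty L^2$ and $\alpha_k,V_k\in L^1(Q)$. Equation (10) for $b_k$ gives, with $C$ independent of $k$,
$$|\mathcal Mu_k-\alpha_k|\le C\omega.\tag{18}$$

Next apply (10) to $b_k-\Psi:z_k$, where $\Psi$ is a constant symmetric matrix with $P(\operatorname{dev}\Psi)<\infty$. The plastic and diffusion terms containing $\theta_k''(s)$ or $\theta_k'''(s)$ are bounded by $C(1+|\Psi|)1_{\{k\le s_n<2k\}}d_n$. The other diffusion terms on the right are nonpositive. The remaining plastic term is
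$$-\theta_k'(s_n)\,\Xi_n:(GS_n-\operatorname{dev}\Psi)\le P(\operatorname{dev}\Psi)-\theta_k'(s_n)P_n(GS_n).$$
Use $P_n\ge P_{n_0}$ for $n\ge n_0$, and let $n\to\infty$ and then $n_0\to\infty$. We obtain
$$\mathcal Mu_k-\Psi:\mathcal MZ_k\le\alpha_k-\Psi:V_k+P(\operatorname{dev}\Psi)-\langle\theta_k'(s)P(GS)\rangle+C(1+|\Psi|)\omega_k.\tag{19}$$
Here $\langle P(GS)\rangle\in L^1(Q)$, by the bound on $d_n$.

**Step 3: renormalization.** After mollification, (19) holds at every interior point for every such $\Psi$. At each point we may therefore choose $\Psi=D\varphi(Z_k^\iota)$. Indeed, since $0\le\theta_k'\le1$ and $P(0)=0$, Jensen's inequality gives
$$P(G\operatorname{dev}Z_k^\iota)\le\langle\theta_k'(s)P(GS)\rangle^\iota<\infty.$$
For this choice the two plastic terms have a nonpositive sum and can be dropped.

Fix $M\ge1$ and $\delta>0$. Take $k$ so large that $h_k=h$ on $\{h_k\le4M\}$ and $b_k=\varphi$ on $\{b_k\le4M\}$. Jensen's inequality and $s\theta_k'(s)\le\theta_k(s)$ give
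$$\tfrac G2|\operatorname{dev}Z_k^\iota|^2+h_k(\operatorname{tr}Z_k^\iota)\le u_k^\iota.$$
So wherever $u_k^\iota\le4M$, we have $\varphi(Z_k^\iota)\le u_k^\iota$ and $|Z_k^\iota|\le C_M$.

Let $0\le\chi\le1$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $j(x)=x/(x+\delta)$ and
$$F(u,Z)=\chi(u/M)\,j\big(u-\varphi(Z)\big).$$
Apply the chain rule to $F(u_k^\iota,Z_k^\iota)$. Use (18) for the derivative of the first factor, (19) for that of the second, and (15) to let $\iota\to0$. This gives
$$\mathcal MF(u_k,Z_k)\le\frac{|\chi'(u_k/M)||\alpha_k|}M+\frac CM\omega+C_{M,\delta}\,\omega_k+\chi j'\,\big(\alpha_k-D\varphi(Z_k):V_k\big),\tag{20}$$
where $\chi$ and $j'$ have the same arguments as in $F(u_k,Z_k)$.

**Step 4: the limit $k\to\infty$.** By Lemma 7,
$$\Theta=1+\langle|\tilde\sigma|^2+|L|^2+|E|^2\rangle\in L^1(Q).$$
By (17), $|V_k|\le C\Theta$.

Where $u_k\le2M$, the set $\{b_k\le4M\}$ has Young measure at least $1/2$, and $|\sigma|\le CM$ on that set. Thus $|\langle\sigma\rangle|\le CM+\sqrt2\langle|\tilde\sigma|^2\rangle^{1/2}$ there. By (17), it follows that $|\alpha_k|\le CM\Theta$ on $\{u_k\le2M\}$.

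So dominated convergence applies in (20). Pointwise a.e., we have $u_k\to u:=\langle\varphi\rangle$ and $Z_k\to\bar E$, and
$$\alpha_k\to\langle\tilde\sigma:\tilde L\rangle+\langle D\varphi\rangle:\nabla v,\qquad V_k\to\varepsilon(v)-[\bar E,W(v)]+\mathrm{Cov}.$$
On $\{u\le2M\}$, Lemma 8 and (12) bound the limit of $\alpha_k-D\varphi(Z_k):V_k$ by
$$-\tfrac{\mu_*}2m^2+C\eta|\operatorname{div}v|+C_M\sqrt\eta\,m\le C_M'(1+|\operatorname{div}v|)\eta.$$
Therefore
$$\mathcal M\big(\chi(u/M)j(\eta)\big)\le C\Theta1_{\{u\ge M\}}+\frac CM\omega+C_M'(1+|\operatorname{div}v|)\frac{\delta\eta}{(\eta+\delta)^2}.\tag{21}$$

Let $\delta\to0$ and then $M\to\infty$. The right side tends to zero in total variation, so $\mathcal Mw\le0$.

By Lemma 9, we can apply (16) to (21) before taking these limits. This yields
$$\int_\Omega w(t)\le\int_0^t\!\!\int_\Omega w\operatorname{div}v\le\int_0^t\|(\operatorname{div}v)^+\|_2\Big(\int_\Omega w\Big)^{1/2},$$
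which implies (5). ∎

**Proposition 11.** *Suppose $\varpi\in L^\infty L^2$ is positive a.e. and satisfies*
$$\partial_t\varpi+\operatorname{div}(\varpi v)\le Y\varpi\quad\text{in }\mathcal D'(Q).$$
*Suppose $Y\ge0$ and $\|Y(t)\|_p\le p\,y(t)$ for all $p\ge4$, with $y\in L^1(0,T)$. Then $\eta=0$.*

*Proof.* By (15) and Proposition 10,
$$\mathcal M\big(w\theta_k(\varpi)\big)\le w\theta_k'(\varpi)\varpi\,(Y-\operatorname{div}v).$$
By (5), we may apply (16). Since $0\le\theta_k(\varpi)-\varpi\theta_k'(\varpi)\le\varpi1_{\{\varpi>k\}}$, the terms containing $\operatorname{div}v$ vanish as $k\to\infty$. So $X(t)=\int_\Omega w\varpi$ satisfies
$$X(t)\le\int_0^t\!\!\int_\Omega Yw\varpi\le Cp\int_0^ty\,X^{1-2/p},$$
with $C$ independent of $p$.

We conclude by Yudovich's argument [16]. The inequality gives $X(t)\le(2C\int_0^ty)^{p/2}$. Letting $p\to\infty$ shows that $X=0$ as long as $2C\int_0^ty<1$. Finitely many repetitions cover $(0,T)$. Since $\varpi>0$, we get $w=0$. ∎

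## 6. Proofs of Theorems 3 and 1

The following argument applies to any approximating sequence. By (7) and Helly's theorem, along a subsequence $\mathcal E(U_n)\to\mathsf E\in BV$ almost everywhere. Then
$$\mathsf E\ge\mathcal E(U)+\int_\Omega\eta,\quad\text{with equality if }\varphi(E_n)\text{ is equi-integrable.}\tag{22}$$
If $a=0$, equi-integrability follows from (9) and Lemma 6.

Fix $\Phi$ and a time weight $\phi\ge0$. From the weighted form of (7), subtract the momentum equation tested with $\phi\psi$. Subtract also (10) for $z_k$, tested with $\phi\Psi$. Apart from terms supported in $\{k\le s_n<2k\}$, the plastic contribution is
$$\Xi_n:\big(GS_n-\theta_k'(s_n)\operatorname{dev}\Psi\big)\ge P_n(GS_n)-P(\operatorname{dev}\Psi).$$

Let $n\to\infty$ and then $k\to\infty$. The terms behave as follows.

- The shell terms are bounded by $C\omega_k(\overline Q)$, which tends to zero.
- The lower limit of $\int\phi P_n(GS_n)$ is at least $\int\phi P(G\operatorname{dev}\bar E)$.
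- Korn's second inequality, applied to $v_n-v$, shows that the lower limit of the viscous dissipation is at least $\int_Q\phi\,(\mathbb L\varepsilon(v):\varepsilon(v)+cm^2)$, with $c>0$.
- The remaining terms converge by Lemma 6 and Step 1 above.

Hence the left side of (3) is at most the integral over $(t_1,t_2)\times\Omega$ of
$$-cm^2+\big(\eta+\langle h'\rangle-h'(\operatorname{tr}\bar E)\big)\operatorname{div}\psi-\Psi:\mathrm{Cov}.$$
By (12) and Young's inequality, this integral is bounded by (4). Together with (22), this gives (3) with $\mathcal K=C(\|\operatorname{div}\psi\|_\infty+\|\Psi\|_\infty^2)$.

Estimate (5) is part of Proposition 10. The last assertion of the theorem is Proposition 11 with $\varpi=1$. **This proves Theorem 3.**

Now let $a>0$ and use the standard sequence. The function $b=\exp(-e)$ is admissible because $\beta\ge2$. It is convex and satisfies $b+b'=0$, so the right side of (10) is nonpositive. Thus $\varpi=\langle\exp(-e)\rangle$ satisfies the hypotheses of Proposition 11 with $Y=0$. Hence $\eta=0$, which proves part 2 of Theorem 1.

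For part 1, let $R>0$. Then $P(A)\ge R|A|^2-C_R$. For $n\ge2R$, the Moreau envelopes satisfy $P_n(A)\ge\frac R2|A|^2-C_R$. Since $\int_QP_n(GS_n)\le C$ and $R$ is arbitrary, $s_n$ is equi-integrable.

We also have $h\le C(1+|g|)$, so $\varphi\le C(1+s+|q|)$. By Lemma 6, $\varphi(E_n)$ is equi-integrable. Then (22) gives $\mathsf E=\mathcal E(U)$, and (2) follows. **This proves Theorem 1.** ∎

## 7. Proof of Theorem 2

We restore $\rho$. Here $a=0$ and $h(e)=Ke^2/6$. By Section 6, it suffices to find an approximating sequence whose limit satisfies the hypotheses of Proposition 11.

Extend all fields to a torus using the reflections $\mathsf R$ in the faces of the box. Vectors transform as $v\mapsto\mathsf Rv$ and tensors as $S\mapsto\mathsf RS\mathsf R$. The momentum equation then holds on the torus. Indeed, only the part of a test function with the same symmetry contributes, and that part is tangent to the faces.

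Following Vaigant and Kazhikhov [17], put $\xi=\Delta^{-1}\operatorname{div}v$. With $\mu=\frac43\mu_1+\mu_2$, applying $\Delta^{-1}\operatorname{div}$ to the momentum equation gives
$$\rho(\partial_t\xi+v\cdot\nabla\xi)=\mu\operatorname{div}v+q-q_\Omega+Y_0,$$
$$Y_0=G\Delta^{-1}\operatorname{div}\operatorname{div}S+\Delta^{-1}\operatorname{div}\big(f-\rho N(v)\big)+\rho v\cdot\nabla\xi.$$
Let $\varpi=\exp(-\rho\xi/\mu)$. Whenever $\varpi\in L^\infty L^p$ for all finite $p$, the chain rule gives
$$\partial_t\varpi+\operatorname{div}(\varpi v)=-\mu^{-1}\varpi\,(q-q_\Omega+Y_0).\tag{23}$$
These identities hold for the approximations. They hold for the limit with $\langle q\rangle$ and $\langle S\rangle$ in place of $q$ and $S$.

In the limit, $\langle q\rangle\ge-C$ and $\langle q\rangle_\Omega\le C$. So we can take $Y=C(1+|Y_0|)$ in Proposition 11. The yield constraint gives $|G\langle S\rangle|\le\sigma_y$. By the Calderón–Zygmund inequality, the first term of $Y_0$ therefore has $L^p$ norm at most $Cp$. It remains to bound $\varpi$ and the other two terms.

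### Planar data

Run Section 2 with planar Galerkin spaces. The maps $D\varphi^*$ and $DP_n$ preserve planarity. The resulting solutions satisfy (6) for all test functions. This is because (6) is unchanged when $\Phi$ is averaged in $x_3$ and the components $\psi_3,\Psi_{13},\Psi_{23}$ are deleted. We thus have a planar approximating sequence.

On a two-dimensional torus, the sharp Sobolev constant [18] gives
$$\|u\|_p\le C\sqrt p\,\|u\|_{W^{1,r}}\le C\sqrt p\,\|u\|_{H^1},\qquad\tfrac1r=\tfrac12+\tfrac1p,\quad p\ge4.$$
Since $\xi\in L^\infty H^1$, expanding the exponential shows that $\varpi\in L^\infty L^p$ for all finite $p$.

Also $\|N(v)\|_r\le C\sqrt p\,\|v\|_{H^1}^2$, and the Calderón–Zygmund constants are uniform for $r\in[4/3,2]$. Hence
$$\|\Delta^{-1}\operatorname{div}N(v)\|_p+\|v\cdot\nabla\xi\|_p\le Cp\|v\|_{H^1}^2.$$
Thus $\|Y\|_p\le Cp(1+\|f\|_2+\|v\|_{H^1}^2)$. The factor in parentheses is integrable in time, so Proposition 11 applies.

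### Three-dimensional data and small $\rho$

Take $\gamma=1/n$ and smooth, uniformly bounded $E_{0,n}\to E_0$ in $L^2$. Let $P_n$ be the Moreau envelope with parameter $1/n$, plus $((|A|-\sigma_y)^+)^6$. Then $P_n\uparrow P$, and $\Xi:S\ge c|S|^6-C$ uniformly in $n$.

**Local solutions.** Let $Q_t=(0,t)\times\Omega$ and
$$\mathbb X_t=L^6(0,t;W^{1,6})\cap C([0,t];W^{2/3,6})\subset C(\overline{Q_t}).$$
The linear parabolic problem for $v$ reduces to the torus by the reflection above. The one for $E$ does so by even reflection of every component. By maximal regularity [13], both have solutions in $\mathbb X_t$ for reflected initial data in $W^{2/3,6}$ and sources $\operatorname{div}F+r$, where $F\in L^6(Q_t)$ and $r\in L^4(Q_t)$.

The nonlinear terms are locally Lipschitz on $\mathbb X_t$, with values $F\in L^\infty(Q_t)$ and $r\in L^6(Q_t)$. Hölder's inequality gains a positive power of $t$. The contraction principle therefore gives a local solution, which continues as long as its $\mathbb X_t$ norm stays bounded. It satisfies (6), and (7) with equality.

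**Uniform bounds.** Let $\rho\le1$, and suppose that
$$\rho\|v\|_{L^\infty(Q_t)}\le\delta\le1.\tag{24}$$
Below, norms are taken over $Q_t$, and constants are independent of $n,t,\rho,\delta$. Put $X_1=\|\nabla v\|_6$ and $X_2=\|1+e^2\|_6$.

Reflected vector fields have mean zero. The energy estimate, with the Korn and Poincaré inequalities, therefore gives $q_\Omega\le C$. By (24), we have $c\le\varpi\le C$ and $\|\nabla\varpi\|_{12}\le C$.

Testing the strain equation with $|S|^{18}S$ gives
$$\|S\|_{24}^{24}\le C+C\big(1+\|S\|_{24}^{20}\big)X_1.$$
Consequently,
$$\|S\|_{24}^4\le C(1+X_1),\qquad\|Y_0\|_6\le C\big(1+X_1^{1/4}+\delta X_1\big).\tag{25}$$

The trace satisfies $\partial_te+v\cdot\nabla e=\operatorname{div}v+\gamma K\Delta e$. For $b=(1+e^2)^5$, equation (23) gives
$$
\begin{aligned}
\frac d{dt}\int_\Omega b\varpi+\frac1\mu\int_\Omega b\varpi q={}&\int_\Omega\varpi b'\operatorname{div}v+\frac1\mu\int_\Omega b\varpi(q_\Omega-Y_0)\\
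&-\gamma K\int_\Omega\big(\varpi b''|\nabla e|^2+b'\nabla e\cdot\nabla\varpi\big).
\end{aligned}
$$
Since $b'^2\le10bb''$, the last line is at most $C\int_\Omega b|\nabla\varpi|^2$. Since $q\ge c(1+e^2)-C$, integration in time yields
$$X_2^6\le C+CX_2^{9/2}X_1+CX_2^5\big(1+\|Y_0\|_6\big).$$
With (25), this gives $X_2\le C(1+X_1^{2/3}+\delta X_1)$.

Now rescale time by $\rho$ in the momentum equation. On mean-zero fields the Lamé semigroup decays exponentially, so the maximal regularity constant is independent of the time interval. We obtain
$$
\begin{aligned}
X_1+\rho^{1/6}\sup_{[0,t]}\|v\|_{W^{2/3,6}(\Omega)}&\le C\big(1+\|\sigma\|_6+\|f-\rho N(v)\|_6\big)\\
&\le C\big(1+X_1^{2/3}+\delta X_1\big).
\end{aligned}
$$
Fix $\delta$ small enough to absorb the last term. Then $X_1+X_2\le C$ and $\rho\|v\|_\infty\le C\rho^{5/6}$. For $\rho\le\rho_0$, this bound and $\rho\|v_0\|_\infty$ are both below $\delta/2$. By continuity, (24) holds on the whole interval of existence.

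**Continuation and limit.** For fixed $n$, these estimates bound $v$ in $\mathbb X_t$. They also bound $Ev$ in $L^6$, and $|E||\nabla v|+|\nabla v|+|\Xi|$ in $L^4$. So $E$ is bounded in $\mathbb X_t$ as well, and the solution exists on $[0,T]$.

We have obtained an approximating sequence whose limit has $v\in L^\infty(Q)\cap L^6W^{1,6}$. Then $\varpi$ is bounded, and
$$\|Y(t)\|_p\le Cp\big(1+\|f(t)\|_6+\|\nabla v(t)\|_6\big).$$
Proposition 11 gives $\eta=0$. ∎
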